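\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\e}{\epsilon}
\newcommand{\mm}{\mathsf{m}}

\title{Tautological classes and secant planes in families of nodal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Secant planes to the members of a family of nodal curves are counted by characteristic classes of tautological bundles on the relative Hilbert scheme of points. We give a closed formula for the direct images of these classes, for any number of points and over a base of any dimension. Their generating function is the exponential of a sum of two terms, one integrated along the curves and one along the nodes, and each term comes from the logarithm of an explicit series. For one-parameter families this extends Macdonald's secant formula and solves a problem of Cotterill. As an application, we prove Cotterill's conjectures on the tautological coefficients of secant divisors.
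\end{abstract}

\maketitle

\section{Introduction}

\subsection{Secant loci}
Let $\pi:X\to B$ be a projective family of nodal curves of genus $g$, and let $\pi^{[d]}:X^{[d]}\to B$ be the relative Hilbert scheme of $d$ points. A vector bundle $E$ on $X$ has a {\em tautological bundle} $E^{[d]}$, whose fiber at a subscheme $Z$ is $H^0(Z,E|_Z)$.

A family of linear series consists of a line bundle $L$ of relative degree $m$, a bundle $V$ of rank $s+1$ on $B$, and a map $V\to\pi_*L$. Its $d$-secant $(d-r-1)$-planes correspond to the points of $X^{[d]}$ where $V\to L^{[d]}$ has rank at most $d-r$. Put $k=s+1-d+r$. By the Porteous formula, the virtual class of this locus has direct image
\begin{equation}\label{eq:sec}
\Sec_d^r=\pi^{[d]}_*\det\big(c_{r+j-i}(L^{[d]}-V)\big)_{1\le i,j\le k}\ \in \CH^{kr-d}(B).
\end{equation}
For a single curve this number is given by Macdonald's formula \cite[Ch.~VIII]{ACGH}. When $kr=d+1$, the class \eqref{eq:sec} is the input needed to compute secant divisors on the moduli space of curves \cite{C1,C2}.

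\subsection{Universal formulas}
For families of {\em smooth} curves, direct images of tautological classes are computed by the calculus of diagonals on the fiber powers of $X$. The answer is an exponential; see for example \cite{PP}. Nodes spoil this calculus, since the fiber powers become singular and their diagonals are no longer Cartier divisors.

Ran \cite{RanGeom,RanTaut} developed an intersection theory for $X^{[d]}$ in the nodal case. It is a recursive procedure, which computes any given class for any given $d$. It does not provide a formula in which $d$ can vary.

\subsection{The Vertex Series and the Node Series}
Our main result is such a formula. Let $\phi$ be a multiplicative characteristic class, and put $\Phi(u)=\prod_j\phi(\xi_j+u)$, where the $\xi_j$ are the Chern roots of $E$. Then
\begin{equation}\label{eq:main}
\boxed{\ \sum_{d\ge0}q^d\,\pi^{[d]}_*\phi\big(E^{[d]}\big)=\exp\Big(\pi_*W(\omega)+\iota_*N(\psi_1,\psi_2)\Big).\ }
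\end{equation}
Here $\omega$ is the relative canonical class, $\iota:\Sigma\to B$ is the scheme of nodes, and $\psi_1,\psi_2$ are the cotangent classes of the two branches. The {\em Vertex Series} $W$ and the {\em Node Series} $N$ are
\begin{equation}\label{eq:WN}
W(\e)=-\e\log F(\e),\qquad
N(\e_1,\e_2)=-\frac{\log G(\e_1,\e_2)}{\e_1+\e_2}-\frac{W(0)}{\e_1\e_2},
\end{equation}
where
\begin{align}
F(\e)&=\sum_{d\ge0}f_d(\e)\,q^d, &
f_d(\e)&=\frac{(-1)^d}{d!\,\e^d}\prod_{i=0}^{d-1}\Phi(i\e),\label{eq:F}\\
G(\e_1,\e_2)&=\sum_{a,b\ge0}f_a(\e_1)f_b(\e_2)K(a\e_1,b\e_2)\,q^{a+b}, &
K(u,v)&=\frac{u\Phi(v)-v\Phi(u)}{(u-v)\Phi(0)}.\label{eq:G}
\end{align}
It is part of the statement that $W$ and $N$ have no poles. Every monomial in the Chern classes of $E^{[d]}$ is a coefficient of a multiplicative class, so \eqref{eq:main} computes all the classes \eqref{eq:sec}, in every codimension.

\subsection{Method}
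The Structure Theorem~\ref{thm:structure} shows that a formula of the shape \eqref{eq:main} exists. We use the ordered Hilbert scheme and the expansion over set partitions of Li \cite{Li} and Rennemo \cite{Re}. The resulting exponential is of the kind found in \cite{EGL,Kaz}. To work in Chow groups and with singular fibers, we write the Chern roots of $\OO^{[d]}$ as sums of Cartier divisors, each supported over one diagonal.

The Interpolation Theorem~\ref{thm:interp} then identifies $W$ and $N$ by evaluating on two torus-equivariant prototypes, the line and the smoothing of a node. This is Rim\'anyi's restriction method \cite{Ri}, applied to the logarithm of a generating function as in \cite{KR}.

\subsection{Cotterill's conjectures}
Suppose that $B$ is a projective curve and $kr=d+1$. Set
\[
\alpha=\int_Xc_1(L)^2,\quad \beta=\int_Xc_1(L)\,\omega,\quad \gamma=\int_X\omega^2,\quad \delta=\deg\Sigma,\quad c=\deg V.
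\]
It follows from Ran's work that
\begin{equation}\label{eq:coeff}
\deg\Sec^r_d=P_\alpha\alpha+P_\beta\beta+P_\gamma\gamma+P_\delta\delta+P_c\,c,
\end{equation}
where, for fixed $d$ and $r$, the {\em tautological coefficients} $P_\bullet$ are polynomials in $g$ and $m$. Cotterill \cite{C1,C2} posed the problem of finding them and solved it in part, obtaining linear relations from test families. In the two extremal cases he conjectured the further relations
\begin{align}
2(d-1)P_\alpha+(m-3)P_\beta&=(6-3g)(P_\gamma+P_\delta) &&(r=1),\label{eq:con1}\\
2(s-1)P_\alpha+(2m-3s)P_\beta&=(6s-3m)P_\gamma-(15m-30s+12-6g)P_\delta &&(r=s).\label{eq:con2}
\end{align}
For $r=1$ he also proposed closed generating functions. His asymptotics for the virtual slopes of secant divisors are conditional on these.

Theorem~\ref{thm:secant} gives all five coefficients for all $d$ and $r$. Theorems~\ref{thm:r1} and~\ref{thm:rs} prove the conjectures. As in \cite{C1,C2}, the counts are virtual, and we do not address transversality.

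\subsection{Conventions}
We work over $\C$, with rational Chow groups, and use \cite{Fu} for intersection theory. Projective bundles parametrize quotient lines. We write $[u^d]$ for the coefficient of $u^d$, and $(n)_j=n(n+1)\cdots(n+j-1)$. All powers $X^I$ are fiber powers over $B$.

\section{Families of nodal curves}

\subsection{Nodal families and prototypes}
\begin{df}
A {\em nodal family} is a flat quasi-projective morphism $\pi:X\to B$ to a smooth quasi-projective variety, such that every fiber is a reduced curve with at most nodes and the general fiber is smooth.
\end{df}

Near a node the family has an equation $xy=t$, where $t$ is a function on $B$. The scheme $\Sigma\subset X$ is given there by $x=y=t=0$. The sheaf $\Omega_{X/B}|_\Sigma$ is locally free of rank two, and $\psi_1,\psi_2$ denote its Chern roots. The symbols $\pi_*$, $\pi^{[d]}_*$ and $\iota_*$ include capping with the fundamental cycle. Since the fibers are locally planar, $X^{[d]}\to B$ is flat of relative dimension $d$ \cite{AIK}.

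\begin{df}
A nodal family is {\em versal} if, for every fiber, the functions $t$ belonging to its nodes are part of a local coordinate system on $B$.
\end{df}

In a versal family both $X$ and $\Sigma$ are smooth. The two {\em prototypes} are the versal families
\[
\C\to\mathrm{pt},\qquad\qquad \C^2\to\C,\quad (x,y)\mapsto xy.
\]
Near any point, a versal family is the product of a prototype with a smooth factor $B_0$. We call such an identification a {\em chart}. Charts exist in both the analytic and the \'etale topology.

\begin{lemma}\label{lem:versal}
Every projective nodal family, together with a vector bundle $E$ on it, is pulled back from a projective versal family with a vector bundle.
\end{lemma}
\begin{proof}
Choose a very ample $H$ on $X$ such that $E\otimes H$ is globally generated, and such that $H$ and $E\otimes H$ have no $H^1$ on the fibers. We get a map from $X$ to a product $P$ of a projective space and a Grassmannian. It embeds every fiber, and $E$ is pulled back from $P$. On a fiber $C$, the bundle $T_P$ is a quotient of a sum of copies of $H$ and $E\otimes H$, so $H^1(C,T_P|_C)=0$.

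Let $B'$ be the open part of the Hilbert scheme of $P$ formed by the nodal curves with this vanishing and with the Hilbert polynomial of our fibers. For such a curve, the exact sequence $T_P|_C\to N_{C/P}\to\mathcal T^1_C\to0$ shows that $H^1(N_{C/P})=0$ and that $H^0(N_{C/P})\to H^0(\mathcal T^1_C)$ is onto. Thus $B'$ is smooth and its universal family is versal.
\end{proof}

\subsection{Subschemes supported at a node}
For a subscheme $Z\subset\{xy=0\}$ of length $n\geq1$ supported at the origin, put
\[
g_a(Z)=1\wedge x\wedge\dots\wedge x^{a-1}\wedge y\wedge\dots\wedge y^{n-a}\in\det\OO_Z,\qquad a=1,\dots,n.
\]
These are Ran's Vandermonde generators \cite{RanGeom}.

\begin{lemma}\label{lem:punctual}
The $g_a(Z)$ do not all vanish. Replacing $x,y$ by $\lambda_1x+O(x^2)$, $\lambda_2y+O(y^2)$ multiplies $g_a(Z)$ by $\lambda_1^{\binom a2}\lambda_2^{\binom{n-a+1}2}$.
\end{lemma}
\begin{proof}
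The ideal of $Z$ is either $(x^a,y^{n+1-a})$ or $(x^a-\lambda y^{n-a})$ with $\lambda\ne0$ \cite{RanNote}. The case and the number $a$ do not depend on the coordinates.

In the first case only $g_a$ is nonzero. It is the wedge of $1$, the monomial basis of $x\OO_Z$, and the monomial basis of $y\OO_Z$. In the second case only $g_a$ and $g_{a+1}$ are nonzero. Then $g_a$ is the wedge of the monomial bases of $\OO_Z/y\OO_Z$ and $y\OO_Z$, and similarly for $g_{a+1}$ with $x$ in place of $y$. The coordinate change acts triangularly on each of these bases.
\end{proof}

\section{Tautological classes}

\subsection{Multiplicative classes}
Let $\phi(u)$ be a power series over a $\QQ$-algebra, with $\phi(0)$ invertible. It defines the class $\phi(E)=\prod_j\phi(\xi_j)$. We write
\[
\Phi(u)=\prod_j\phi(\xi_j+u)=a_0+a_1u+a_2u^2+\cdots,
\]
so that the $a_i$ are characteristic classes of $E$. In universal formulas we treat the $a_i$ as variables, and we put $\Lambda=\QQ[a_0^{\pm1},a_1,a_2,\dots]$.

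\subsection{The ordered Hilbert scheme}
In the rest of this section the family is versal, but it need not be projective.

\begin{df}
For a finite set $I$, let $U_I\subset X^I$ be the set of tuples $(p_i)$ of distinct points. Let $H_I$ be the reduced closure of $U_I$ in the fiber product $\prod_{\varnothing\ne J\subset I}X^{[|J|]}$, where the component $J$ of a tuple is $\{p_j\}_{j\in J}$.
\end{df}

The scheme $H_I$ carries families of subschemes $Z_J$ with underlying cycles $\sum_{j\in J}p_j$, and $Z_{J'}\subset Z_J$ for $J'\subset J$. Because Hilbert--Chow morphisms are proper, the maps $\rho_I:H_I\to X^I$ and $H_I\to X^{[|I|]}$ are proper. The first is birational, and it is an isomorphism where all $p_i$ are smooth points of their fiber. The second has degree $|I|!$.

For schemes $Y_1,Y_2$ over $B$, let $\boxtimes:\CH_*(Y_1)\otimes\CH_*(Y_2)\to\CH_*(Y_1\times_BY_2)$ be the exterior product followed by the refined Gysin map of the diagonal of $B$. It commutes with proper direct images and with Chern classes.

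\begin{lemma}\label{lem:product}
Let $I=I_1\sqcup\dots\sqcup I_n$. The map $H_I\to H_{I_1}\times_B\dots\times_BH_{I_n}$ sends $[H_I]$ to $[H_{I_1}]\boxtimes\dots\boxtimes[H_{I_n}]$.
\end{lemma}
\begin{proof}
We first show that $H_I\to B$ is flat. For the nodal prototype this holds because $H_I$ is reduced and each of its components dominates the line $B$. In general, take a point of $H_I$ and group the indices according to the position of $p_i$. Nearby subschemes split into disjoint parts, one for each group. By versality, the parameters $t$ of the nodes involved are independent coordinates on $B$. Hence $U_I$ and its ambient space are locally products, with one factor from a prototype for each group and one further smooth factor. The closure of a product is the product of the closures. So $H_I\to B$ is locally a product of flat maps.

The fiber product in the statement is therefore flat over $B$, and its fundamental cycle is the $\boxtimes$-product. All its components dominate $B$. Over a general point of $B$, both it and $H_I$ coincide with $X^I$.
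\end{proof}

\subsection{Collision divisors}
Let $\OO^{[J]}$ be the bundle on $H_I$ with fiber $H^0(\OO_{Z_J})$. Evaluation at the points $p_j$ gives a map $\OO^{[J]}\to\OO^{\oplus J}$, invertible on $U_I$. Its determinant defines a Cartier divisor $D_J$ with $\det\OO^{[J]}\cong\OO(-D_J)$. We have $D_J=0$ for $|J|\le1$.

\begin{df}
For $|J|\ge2$, the {\em collision divisor} is
\[
C_J=\sum_{J'\subset J}(-1)^{|J\setminus J'|}D_{J'}.
\]
We write $\Gamma_J\subset H_I$ for the closed set where all $p_j$ with $j\in J$ coincide.
\end{df}

\begin{lemma}\label{lem:support}
The divisor $C_J$ is zero outside $\Gamma_J$.
\end{lemma}
\begin{proof}
Near a point outside $\Gamma_J$ we can write $J=J_1\sqcup J_2$, with both parts nonempty and $Z_{J_1}\cap Z_{J_2}=\varnothing$. There $D_{J'}=D_{J'\cap J_1}+D_{J'\cap J_2}$ for all $J'\subset J$. Each of the two summands has zero alternating sum.
\end{proof}

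\begin{lemma}\label{lem:roots}
Let $I=\{1,\dots,d\}$, and let $\Phi_i$ be the pullback of $\Phi$ by $p_i:H_I\to X$. On $H_I$ we have
\begin{equation}\label{eq:roots}
\phi\big(E^{[d]}\big)=\prod_{i\in I}\Phi_i\Big(-\sum_{\max J=i}C_J\Big).
\end{equation}
\end{lemma}
\begin{proof}
The kernel $M_i$ of the surjection $\OO^{[\{1,\dots,i\}]}\to\OO^{[\{1,\dots,i-1\}]}$ is a line bundle. M\"obius inversion gives $D_J=\sum_{J'\subset J}C_{J'}$, so $M_i\cong\OO(-\sum_{\max J=i}C_J)$. Functions on $X$ act on $M_i$ through their values at $p_i$, since this holds on $U_I$ and $H_I$ is reduced. Thus $E^{[d]}$ has a filtration with quotients $p_i^*E\otimes M_i$.
\end{proof}

\section{The Structure Theorem}

We state the results in Section~\ref{s:statements} and prove them in Sections~\ref{s:exp} and~\ref{s:univ}.

\subsection{Statements}\label{s:statements}
\begin{thm}[Structure Theorem]\label{thm:structure}
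There are power series $W\in q\Lambda[[\e,q]]$ and $N\in q\Lambda[[\e_1,\e_2,q]]$, the second symmetric in $\e_1,\e_2$, such that \eqref{eq:main} holds for every projective nodal family, every vector bundle $E$ and every $\phi$.
\end{thm}

The prototypes are not projective, so we also need a version that holds before pushing down to $B$. Let $j:\Sigma\to X$ be the inclusion, and let $\diag:X\to X^I$ be the small diagonal.

\begin{thm}\label{thm:cycle}
There are series $W$ and $N$ as above with the following property. For a versal family, define $\kappa_n\in\CH^*(X)$ by
\begin{equation}\label{eq:kappa}
\sum_{n\ge1}\kappa_n\frac{q^n}{n!}=W(\omega)+j_*N(\psi_1,\psi_2).
\end{equation}
Then, for $I=\{1,\dots,d\}$,
\begin{equation}\label{eq:cycle}
\rho_{I*}\big(\phi(E^{[d]})\cap[H_I]\big)=\sum_{I=I_1\sqcup\dots\sqcup I_n}\diag_*\kappa_{|I_1|}\boxtimes\dots\boxtimes\diag_*\kappa_{|I_n|}\ \in\CH_*(X^I).
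\end{equation}
The sum is over the unordered partitions of $I$ into nonempty sets.
\end{thm}

\subsection{Proof of the exponential form}\label{s:exp}
Let $\mm=C_{J_1}\cdots C_{J_e}$ be a monomial. The sets $J_1,\dots,J_e$ form a hypergraph on $I$, and we call $\mm$ {\em connected} if this hypergraph is connected. The monomial $1$ is connected when $|I|=1$.

By Lemma~\ref{lem:support}, $C_J$ is a pseudo-divisor with support $\Gamma_J$ in the sense of \cite[\S2.2]{Fu}. If $\mm$ is connected, then $\bigcap\Gamma_{J_i}=\Gamma_I$. So the intersection product $\mm\cdot[H_I]$ is defined in $\CH_*(\Gamma_I)$. Let $\mu_\mm\in\CH_*(X)$ be its direct image under $\Gamma_I\to X$.

\begin{pro}\label{pro:univ}
For every connected monomial $\mm$ there are a homogeneous polynomial $W_\mm(\e)$ and a symmetric homogeneous polynomial $N_\mm(\e_1,\e_2)$, with rational coefficients and of degrees $e-|I|+1$ and $e-|I|-1$, such that
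\[
\mu_\mm=W_\mm(\omega)+j_*N_\mm(\psi_1,\psi_2)
\]
for every versal family. A polynomial of negative degree is zero.
\end{pro}

\begin{proof}[Proof of Theorem~\ref{thm:cycle}, assuming Proposition~\ref{pro:univ}]
Expand \eqref{eq:roots} in monomials in the $C_J$. If the hypergraph of $\mm$ has components $I_1,\dots,I_n$, then $\mm=\mm_1\cdots\mm_n$, where $\mm_i$ is connected on $I_i$ and is pulled back from $H_{I_i}$. By Lemma~\ref{lem:product},
\[
\rho_{I*}(\mm\cap[H_I])=\diag_*\mu_{\mm_1}\boxtimes\dots\boxtimes\diag_*\mu_{\mm_n}.
\]
Set $C_J=0$ for every $J$ that lies in no block $I_i$. Then \eqref{eq:roots} becomes the product of the same expressions for the ordered sets $I_i$. So the coefficient of $\mm$ is the product of the coefficients of the $\mm_i$.

On a small diagonal, the coefficient of a connected monomial $\mm$ restricts to a universal polynomial $b_\mm$ in $a_0,a_1,\dots$. This proves \eqref{eq:cycle} with $\kappa_n=\sum b_\mm\mu_\mm$, summed over the connected monomials on $\{1,\dots,n\}$. There are finitely many of them in each degree, so Proposition~\ref{pro:univ} gives \eqref{eq:kappa}.
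\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
For a projective versal family, push \eqref{eq:cycle} to $B$. The left side becomes $d!\,\pi^{[d]}_*\phi(E^{[d]})$ and $\boxtimes$ becomes the intersection product. The exponential formula for set partitions gives \eqref{eq:main}.

By Lemma~\ref{lem:versal}, any projective nodal family is pulled back from a versal one along some $f:B\to B'$. The terms $\pi^{[d]}_*$ and $\pi_*$ commute with $f^*$, by flatness. The term $\iota_*$ does too: the scheme $\Sigma'$ is smooth and its preimage $\Sigma$ has the expected dimension, so $f^![\Sigma']=[\Sigma]$.
\end{proof}

\subsection{Proof of Proposition~\ref{pro:univ}}\label{s:univ}
Call a cycle on $\Gamma_I$, defined for all versal families, {\em local} if in every chart it is the product of the cycle for the prototype with $B_0$.

\smallskip
\noindent{\bf Reduction to local cycles.}
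Given a cycle $Y$ on $H_I$ and a set $J$, write $Y=Y'+Y''$, where $Y''$ collects the components contained in $\Gamma_J$. Then
\[
C_J\cdot Y=[C_J|_{Y'}]+c_1(\OO(C_J))\cap Y'',
\]
and the first term is an actual cycle. The two operations $Y\mapsto[C_J|_{Y'}]$ and $Y\mapsto Y''$ commute with restriction to charts and with products by a smooth factor. Iterating, we write $\mm\cdot[H_I]$ as a universal sum of terms $Q\cap Y$. In each of them $Q$ is a monomial in the classes $c_1(\OO(C_J))$ and $Y$ is a local cycle on $\Gamma_I$.

\smallskip
\noindent{\bf The smooth points.}
Let $\Gamma^\Sigma$ be the reduced part of $\Gamma_I$ over $\Sigma$. Its complement is $X\setminus\Sigma$. Let $\Gamma^\circ$ be the closure of that complement. In a chart at a smooth point, $C_J$ is a diagonal if $|J|=2$ and is zero otherwise, so our two operations produce only partial diagonals. Hence each $Y$ is a universal multiple of $[\Gamma^\circ]$ plus a local cycle on $\Gamma^\Sigma$.

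On $X\setminus\Sigma$ the bundle $\OO^{[J]}$ is a bundle of jets, and its determinant is canonically a power of $\omega$. This trivialization gives
\[
\OO(C_J)|_{\Gamma^\circ}\cong\omega^{\otimes e_J}\otimes\OO(G_J),
\]
where $e_J$ is a universal integer and $G_J$ is a Cartier divisor supported in $\Gamma^\Sigma$ whose cycle is local. Apply this to the factors of $Q$ one at a time. We find that $Q\cap[\Gamma^\circ]$ is a universal multiple of $\omega^{\deg Q}\cap[\Gamma^\circ]$, plus a universal sum of terms $\omega^iQ'\cap Y$ with $Y$ a local cycle on $\Gamma^\Sigma$.

The first term contributes to $W_\mm(\omega)$, since $\Gamma^\circ\to X$ is birational. The residue shows that $\omega|_\Sigma$ is $2$-torsion, so the other terms vanish unless $i=0$.

\smallskip
\noindent{\bf The nodes.}
It remains to push $Q\cap Y$ to $\Sigma$, for a local cycle $Y$ on $\Gamma^\Sigma$. Pass to the \'etale double cover $\widetilde\Sigma\to\Sigma$ that orders the branches, and let $L_1,L_2$ be their cotangent lines. By Lemma~\ref{lem:punctual}, the $g_a$ define surjections
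\[
\mathcal V_J:=\bigoplus_{a=1}^{|J|}L_1^{\otimes\binom a2}\otimes L_2^{\otimes\binom{|J|-a+1}2}\longrightarrow\det\OO^{[J]}
\]
on the pullback of $\Gamma^\Sigma$, independently of the chart. So this pullback maps properly to the product $\PP$ of the bundles $\PP(\mathcal V_J)$ over $\widetilde\Sigma$. The class $Q$ is pulled back from a universal polynomial in the hyperplane classes of $\PP$.

The bundle $\PP$ has structure group $\TT=(\C^*)^2$, and a chart trivializes it through $dx$ and $dy$. In every such trivialization the direct image of $Y$ is $Y_0\times B_0$, where $Y_0$ is a fixed cycle in a product of projective spaces. The cycle $Y_0$ is $\TT$-invariant, because $\TT$ acts on the prototype. So the direct image of $Y$ is the bundle with fiber $Y_0$ associated with $L_1,L_2$.

Consequently the direct image of $Q\cap Y$ on $\widetilde\Sigma$ is the equivariant integral $\int_{Y_0}Q\in\QQ[\e_1,\e_2]$, evaluated at $\e_i=c_1(L_i)$. Pushing to $\Sigma$ and dividing by two symmetrizes this polynomial. The degrees of $W_\mm$ and $N_\mm$ are forced by the dimension of $\mu_\mm$. \qed

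\section{Interpolation}

\subsection{Interpolation Theorem}
\begin{thm}[Interpolation Theorem]\label{thm:interp}
The series $W$ and $N$ of Theorem~\ref{thm:cycle} are given by \eqref{eq:WN}--\eqref{eq:G}. In particular the expressions \eqref{eq:WN} are power series, and \eqref{eq:main} holds with them for every projective nodal family.
\end{thm}

\begin{ex}\label{ex:two}
Write $h_i$ for the complete symmetric polynomials. Then
\[
W=a_0q-\frac{a_0q^2}2\sum_{i\ge1}a_i\e^{i-1}+O(q^3),\qquad
N=\frac{a_0q^2}2\sum_{i\ge3}a_ih_{i-3}(\e_1,\e_2)+O(q^3).
\]
Hence $2\,\pi^{[2]}_*c_1(\OO^{[2]})^i=\iota_*h_{i-3}(\psi_1,\psi_2)-\pi_*\omega^{i-1}$ for $i\ge3$.
\end{ex}

\begin{cor}[Secant formula over any base]\label{cor:secant}
Let $W$ and $N$ be formed with $E=L$ and $\phi(u)=\prod_{i=1}^k(1+t_iu)$, and let $c_t$ denote the Chern polynomial. Then
\[
\Sec^r_d=[q^dt_1^r\cdots t_k^r]\ \prod_{i<j}\Big(1-\frac{t_j}{t_i}\Big)\cdot\frac{\exp\big(\pi_*W(\omega)+\iota_*N(\psi_1,\psi_2)\big)}{c_{t_1}(V)\cdots c_{t_k}(V)}.
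\]
\end{cor}
\begin{proof}
By the Vandermonde expansion, the determinant in \eqref{eq:sec} is the coefficient of $t_1^r\cdots t_k^r$ in $\prod_{i<j}(1-t_j/t_i)\prod_ic_{t_i}(L^{[d]}-V)$.
\end{proof}

\subsection{Proof of the Interpolation Theorem}
Take $E=\OO$ and $\phi=\Phi=\sum a_iu^i$ over $\Lambda$. Let a torus act on each prototype by scaling the coordinates. The finite-dimensional approximations of the Borel construction are versal families, so \eqref{eq:cycle} holds equivariantly, in each degree.

The origin is the only fixed point of $X^I$ and of its quotient by the symmetric group. By the localization theorem \cite{EG}, every equivariant class on these spaces is a multiple of the class of the origin, once the nonzero characters are inverted. Let $\oint$ denote this multiple times the Euler class of $T_0B$. By the excess intersection formula, $\oint$ is multiplicative for $\boxtimes$. Define $\oint$ on $X^{[d]}$ through the Hilbert--Chow morphism. Then \eqref{eq:cycle} gives
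\begin{equation}\label{eq:local}
\sum_dq^d\oint_{X^{[d]}}\Phi\big(\OO^{[d]}\big)=\exp\oint_X\big(W(\omega)+j_*N(\psi_1,\psi_2)\big).
\end{equation}

\smallskip
\noindent{\bf The line.}
Let $x$ have weight $\e$. The Hilbert scheme is $\C^d$, with tangent weights $-\e,\dots,-d\e$. The weights of $\OO^{[d]}$ are $0,\e,\dots,(d-1)\e$, and $\omega=\e$. So \eqref{eq:local} reads $F(\e)=\exp(-W(\e)/\e)$.

\smallskip
\noindent{\bf The node.}
Let $x,y$ have weights $\e_1,\e_2$. Then $T_0B$ has weight $-\e_1-\e_2$, the class $\omega$ is zero, and $\psi_i=\e_i$. The right side of \eqref{eq:local} is
\[
\exp\Big(-(\e_1+\e_2)\Big(\frac{W(0)}{\e_1\e_2}+N(\e_1,\e_2)\Big)\Big).
\]
We must show that the left side is $G$.

The scheme $X^{[d]}$ is the zero scheme in $(\C^2)^{[d]}\times\C$ of $xy-t$, viewed as a section of $\OO^{[d]}$ twisted by the weight $-\e_1-\e_2$. It has the expected dimension, so we may localize on $(\C^2)^{[d]}\times\C$ with the Euler class of this bundle inserted. At a monomial ideal, that Euler class is $\prod((i-1)\e_1+(j-1)\e_2)$, taken over the monomials $x^iy^j$ outside the ideal. It vanishes unless the ideal contains $xy$.

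For $d\ge1$ the remaining ideals are $(x^a,xy,y^b)$ with $a,b\ge1$ and $a+b-1=d$. The tangent weights of $(\C^2)^{[d]}$ at such an ideal \cite[Prop.~5.8]{Na} are
\[
-i\e_1,\ \ (i-1)\e_1-\e_2\quad(0<i<a),\qquad -j\e_2,\ \ (j-1)\e_2-\e_1\quad(0<j<b),\qquad -v_1,\ \ -v_2,
\]
where $v_1=a\e_1-(b-1)\e_2$ and $v_2=b\e_2-(a-1)\e_1$. Since $v_1+v_2=\e_1+\e_2$, the ideal contributes
\[
(-1)^d\,\frac{\Phi(0)\prod_{i=1}^{a-1}\Phi(i\e_1)\prod_{j=1}^{b-1}\Phi(j\e_2)}{(a-1)!\,(b-1)!\,\e_1^{a-1}\e_2^{b-1}}\Big(\frac1{v_1}+\frac1{v_2}\Big).
\]
After replacing $b-1$ by $b$, the terms with $1/v_1$ add up to
\[
\sum_{a\ge1,\ b\ge0}f_a(\e_1)f_b(\e_2)\,\frac{a\e_1\,\Phi(b\e_2)}{(a\e_1-b\e_2)\Phi(0)}\,q^{a+b}.
\]
The terms with $1/v_2$ give the same sum with the two branches exchanged. Adding both sums and the term $1$ for $d=0$, we obtain $G$. \qed

\section{One-parameter families}

\subsection{The formula}
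Define $u=u(q)$ by $u=-q\Phi(u)$, and put
\begin{equation}\label{eq:notation}
\Delta=\Phi-u\Phi',\qquad\theta=\frac\Phi\Delta,\qquad\sigma_i=\frac{u\,\Phi^{(i)}}\Delta,\qquad A=\frac{\Phi'}\Delta-\frac{\Phi'(0)}{\Phi(0)}.
\end{equation}
Here $\Phi$ and its derivatives are evaluated at $u$ unless indicated otherwise. Define
\begin{equation}\label{eq:T}
\begin{aligned}
T_\alpha&=-\tfrac12A, &
T_\gamma&=-\tfrac1{24}\big(2A-(\theta+1)\sigma_2+u\theta(3\sigma_3+5\sigma_2^2)\big),\\
T_\beta&=\tfrac12(A-\theta\sigma_2),\qquad &
T_\delta&=T_\gamma+\tfrac1{12}u\theta(2\sigma_3+3\sigma_2^2).
\end{aligned}
\end{equation}

\begin{thm}\label{thm:curve}
Let $X\to B$ be a projective nodal family over a projective curve, with general fiber $C$. Let $\phi(0)=1$, and form \eqref{eq:notation} and \eqref{eq:T} with $\Phi=\phi$. Then
\begin{align*}
\int_{C^{[d]}}\phi(L^{[d]})&=(-1)^d[u^d]\ \phi^{d-m-1}\Delta^g,\\
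\int_{X^{[d]}}\phi(L^{[d]})&=(-1)^d[u^d]\ \phi^{d-m-1}\Delta^g\,\big(\alpha T_\alpha+\beta T_\beta+\gamma T_\gamma+\delta T_\delta\big).
\end{align*}
\end{thm}

The first line is the classical formula for a single curve.

\subsection{Initial terms of the two series}
Write $W=W_0+\e W_1+\e^2W_2+\cdots$.

\begin{lemma}\label{lem:initial}
For arbitrary $\Phi$ we have
\[
q\frac{dW_0}{dq}=-u,\qquad W_1=\tfrac12\log\frac{\Delta}{\Phi(0)},\qquad W_2=T_\gamma,\qquad N(0,0)=T_\delta.
\]
\end{lemma}
\begin{proof}
Let $D=q\,d/dq$ and $U=\e D\log F=-DW$. By Theorem~\ref{thm:interp} this is a power series $U_0+\e U_1+\e^2U_2+\cdots$. For every power series $R$,
\begin{equation}\label{eq:conj}
F^{-1}R(\e D)F=R(U)+\frac\e2R''(U)DU+\e^2\Big(\frac16R'''(U)D^2U+\frac18R''''(U)(DU)^2\Big)+O(\e^3).
\end{equation}
By linearity it suffices to check this for $R(u)=e^{\eta u}$. In that case the left side is
\[
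F(qe^{\eta\e})/F(q)=\exp\big(\eta U+\tfrac12\eta^2\e DU+\tfrac16\eta^3\e^2D^2U+\cdots\big).
\]

The definition of $F$ gives $\e DF=-q\,\Phi(\e D)F$. Apply \eqref{eq:conj} with $R=\Phi$ and compare powers of $\e$. In order zero, $U_0=u$. Put $w=Du=u\theta$, so that $D=w\,d/du$. The next two orders give
\[
U_1=\tfrac12\sigma_2w,\qquad
U_2=\tfrac12\sigma_2(U_1^2+DU_1)+\sigma_3\big(\tfrac12wU_1+\tfrac16Dw\big)+\tfrac18\sigma_4w^2.
\]
The derivatives with respect to $u$ satisfy
\[
\frac{\Delta'}{\Delta}=-\sigma_2,\qquad \theta'=\frac{\theta-1}u+\theta\sigma_2,\qquad
\sigma_i'=\frac{\sigma_i}u+\sigma_{i+1}+\sigma_2\sigma_i,\qquad A'=\frac{\theta\sigma_2}u.
\]
The first of these gives $W_1$. Using the others, both $24U_2/w$ and $-24T_\gamma'$ equal
\[
(8\theta-4)\sigma_3+(18\theta-6)\sigma_2^2+w\big(3\sigma_4+16\sigma_2\sigma_3+15\sigma_2^3\big).
\]
As $W_2$ and $T_\gamma$ vanish at $u=0$, they agree.

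The series $G$ is obtained by applying $K(\e_1D_1,\e_2D_2)$ to $F(\e_1)F(\e_2)$, with separate variables $q_1,q_2$, and then setting $q_1=q_2=q$. The kernel $K$ is symmetric, and
\[
K(u,v)=\frac\Delta{\Phi(0)}\Big(1-\frac{\sigma_2}2(v-u)-\frac{\sigma_3}6(v-u)^2-\cdots\Big).
\]
Use \eqref{eq:conj} in both variables. Modulo terms of degree two in $\e_1,\e_2$,
\[
\log\frac G{F(\e_1)F(\e_2)}=2W_1-(\e_1+\e_2)\Big(\frac{\sigma_2}2U_1+\frac{\sigma_3}6w\Big).
\]
Substituting in \eqref{eq:WN} gives $N(0,0)=W_2+\frac14\sigma_2^2w+\frac16\sigma_3w=T_\delta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:curve}}
Take $\Phi(u)=\phi(\ell+u)$, where $\ell$ stands for $c_1(L)$. Let $\partial=\partial/\partial\ell$ at fixed $q$. From $u=-q\Phi(u)$ we get $\partial u=\theta-1=D\log\Phi(u)$, and then $\partial\Delta=\Phi'-u\theta\Phi''$. Lemma~\ref{lem:initial} now gives
\[
\partial W_0=-\log\frac{\Phi(u)}{\Phi(0)},\qquad \tfrac12\partial^2W_0=T_\alpha,\qquad \partial W_1=T_\beta.
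\]
Only the terms of $W$ of degree one and two in $\ell,\omega$ survive $\pi_*$. So \eqref{eq:main} becomes
\begin{equation}\label{eq:gen}
\sum_dq^d\,\pi^{[d]}_*\phi(L^{[d]})=\phi(u)^{-m}\Delta^{g-1}\Big(1+(\alpha T_\alpha+\beta T_\beta+\gamma T_\gamma+\delta T_\delta)[\mathrm{pt}]\Big)
\end{equation}
up to numerical equivalence, with everything evaluated at $\ell=0$. Take the residue against $q^{-d-1}dq$, using $q=-u/\phi$ and $dq/q=\Delta\,du/(u\phi)$. \qed

\section{Application to Cotterill's conjectures}

\subsection{Formula for the tautological coefficients}
\begin{thm}\label{thm:secant}
Let $kr=d+1$ and $\phi(u)=\prod_{i=1}^k(1+t_iu)$. Define $T_\alpha,T_\beta,T_\gamma,T_\delta$ by \eqref{eq:T}, and put $T_c=-(t_1+\dots+t_k)$. For each index $\bullet\in\{\alpha,\beta,\gamma,\delta,c\}$,
\[
P_\bullet=[t_1^r\cdots t_k^r]\ \prod_{i<j}\Big(1-\frac{t_j}{t_i}\Big)\cdot\Big(\phi^{d-m-1}\Delta^g\,T_\bullet\Big)\Big|_{u=-1},
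\]
where the last factor is expanded as a power series in the $t_i$.
\end{thm}
\begin{proof}
On a curve, $c_t(V)^{-1}=1-t\,c_1(V)$. Combine this with Corollary~\ref{cor:secant} and Theorem~\ref{thm:curve}. The coefficient of $u^n$ in $\phi^{d-m-1}\Delta^gT_\bullet$ is homogeneous of degree $n+1$ in the $t_i$. We extract a monomial of degree $d+1$, so applying $(-1)^d[u^d]$ amounts to setting $u=-1$. The resulting expressions are polynomials in $g$ and $m$ that satisfy \eqref{eq:coeff}. Such polynomials are unique by Proposition~\ref{pro:unique}.
\end{proof}

\subsection{The case \texorpdfstring{$r=1$}{r=1}}
Here $s=2d-1$, and we count $d$-secant $(d-2)$-planes.

\begin{thm}\label{thm:r1}
Put $S=\sqrt{1+4q}$, $z=(S-1)/2$ and $Z_{g,m}=(1+z)^{m+2-2g}S^{g-1}$. For $r=1$ and $d\ge1$ we have $P_\bullet=[q^d]\,Z_{g,m}T_\bullet$, where
\[
T_\alpha=\frac zS,\qquad T_\beta=-\frac{2z^2}{S^2},\qquad T_\gamma=\frac{z^2(4z-3)}{6S^3},\qquad T_\delta=\frac{z^2(4z+3)}{6S^3},\qquad T_c=-1.
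\]
Moreover, relation \eqref{eq:con1} holds.
\end{thm}

These are the generating functions proposed in \cite{C2}, written in the variable $z$.

\begin{proof}
For $r=1$ the determinant in \eqref{eq:sec} is the part of degree $d+1$ of $c(V^*)/c(L^{[d]*})$. So we apply \eqref{eq:gen} with $\phi=1/(1-u)$, and $V$ contributes $T_c=-1$. Put $u=-z$. Then $q=z(1+z)$, $S=1+2z$, and
\[
\Delta=\frac S{(1+z)^2},\quad\theta=\frac{1+z}S,\quad A=-\frac{2z}S,\quad\sigma_2=-\frac{2z}{(1+z)S},\quad\sigma_3=-\frac{6z}{(1+z)^2S}.
\]
Substituting in \eqref{eq:T} gives the stated series.

Let $n=m-d+1-2g$. By Theorem~\ref{thm:curve}, $P_\bullet$ is the residue of $z^{-d-1}(1+z)^nS^gT_\bullet\,dz$ at $z=0$. The difference of the two sides of \eqref{eq:con1} is therefore the residue of
\[
z^{-d}(1+z)^nS^{g-3}\Big(2(d-1)S^2-2(m-3)zS+4(g-2)z^2\Big)dz.
\]
This form is the differential of $-2z^{1-d}(1+z)^{n+1}S^{g-2}$, so its residue is zero.
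\end{proof}

\subsection{The case \texorpdfstring{$r=s$}{r=s}}
Here $d=2s-1$ and $k=2$, and we count $(2s-1)$-secant $(s-2)$-planes. Put $\nu=m-2s$ and $\Delta=1-\tau$, and define
\[
h=\sum_{j\ge0}\frac{(\nu+1)_j(\nu)_j}{j!\,(j+1)!}\tau^j,\qquad
f=\Delta\sum_{j\ge0}\frac{(\nu+2)_j(\nu+1)_j}{j!\,(j+1)!}\tau^j.
\]

\begin{thm}\label{thm:rs}
For $r=s$ we have
\begin{align*}
P_\alpha&=\tfrac12[\tau^s]\ \tau\Delta^{g-1}(f+h), & P_\alpha+P_\beta&=[\tau^s]\ \tau\Delta^{g-2}h,\\
P_\gamma+5P_\delta&=-\tfrac12[\tau^s]\ \tau^2\Delta^{g-2}(f+h), & P_\gamma-P_\delta&=[\tau^s]\ \tau^2\Delta^{g-3}h.
\end{align*}
Moreover, relation \eqref{eq:con2} holds.
\end{thm}
\begin{proof}
Use Theorem~\ref{thm:secant} and put $\tau=t_1t_2$. At $u=-1$ we have
\[
\phi=(1-t_1)(1-t_2),\quad \Delta=1-\tau,\quad A=-\tau(\theta+1),\quad\sigma_2=-2\tau/\Delta,\quad\sigma_3=0.
\]
Hence
\[
T_\alpha=\frac{\tau(\theta+1)}2,\quad T_\alpha+T_\beta=\frac{\tau\theta}\Delta,\quad
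T_\gamma+5T_\delta=-\frac{\tau^2(\theta+1)}{2\Delta},\quad T_\gamma-T_\delta=\frac{\tau^2\theta}{\Delta^2}.
\]
The four formulas follow from $\theta=\phi/\Delta$, from $d-m-1=-\nu-2$, and from
\[
[t_1^jt_2^j]\ \Big(1-\frac{t_2}{t_1}\Big)\phi^{-n}=\frac{(n)_j(n-1)_j}{j!\,(j+1)!}.
\]

The difference of the two sides of \eqref{eq:con2} is
\begin{equation}\label{eq:diff}
s(2P_\alpha+P_\beta)-6(g-2)P_\delta-2P_\alpha+2\nu P_\beta+3\nu(P_\gamma+5P_\delta).
\end{equation}
Put $M=\Delta(f+h)+2h$ and $\vartheta=\tau\,d/d\tau$. Then
\[
2P_\alpha+P_\beta=\tfrac12[\tau^s]\ \tau\Delta^{g-2}M,\qquad -6P_\delta=\tfrac12[\tau^s]\ \tau^2\Delta^{g-3}M.
\]
Since $s[\tau^s]=[\tau^s]\vartheta$, the expression \eqref{eq:diff} equals
\begin{equation}\label{eq:diff2}
\tfrac12[\tau^s]\ \tau\Delta^{g-2}\Big(M+\vartheta M-\big(2+2\nu+(\nu-2)\tau\big)(f+h)+4\nu h\Big).
\end{equation}

Treat $\nu$ as an indeterminate. Comparing coefficients gives
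\[
(\vartheta+\nu)(\vartheta+\nu+1)h=\nu(\nu+1)f/\Delta,\qquad \vartheta(\vartheta+1)h=\nu(\nu+1)\tau f/\Delta.
\]
Subtracting gives the first identity below. Applying $\vartheta+1$ to it gives the second:
\[
\vartheta h=\tfrac{\nu+1}2(f-h),\qquad \Delta\,\vartheta f=2\nu\tau f+\tfrac{\nu-1}2\Delta(f-h).
\]
As $M=\Delta f+(3-\tau)h$, we obtain
\[
M+\vartheta M=(1-2\tau+2\nu\tau)f+(3-2\tau)h+(2\nu+1-\nu\tau)(f-h).
\]
Thus the bracket in \eqref{eq:diff2} is zero.
\end{proof}

\section{Appendix: Uniqueness}

\begin{pro}\label{pro:unique}
For fixed $d$ and $r$, at most one quintuple of polynomials $P_\bullet(g,m)$ satisfies \eqref{eq:coeff} for all one-parameter families.
\end{pro}
\begin{proof}
It suffices to show that $\alpha,\beta,\gamma,\delta,c$ satisfy no linear relation when $g\ge3$ and $m$ is large. For large $m$ and fixed $L$, the bundle $\pi_*L$ has subbundles $V$ of arbitrarily negative degree. So $c$ does not occur in the relation. Twisting $L$ by a line bundle from $B$ changes $\alpha$ but not $\beta,\gamma,\delta$, so $\alpha$ does not occur.

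On $C\times C\to C$, let $L$ be given by the diagonal plus $m-1$ constant sections. Then $\beta=2g-2$ and $\gamma=\delta=0$, so $\beta$ does not occur. Finally, for $g\ge3$ there are complete non-isotrivial families of smooth curves, which have $\gamma>0=\delta$, and there are families with $\delta>0$. After a base change, each carries a line bundle of relative degree $m$.
\end{proof}

\section{Appendix: Examples}

Theorems~\ref{thm:r1} and~\ref{thm:rs} give the following values.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{|c|c|c|c|c|}
\hline
(d,r,s)&P_\alpha&P_\beta&P_\gamma&P_\delta\\
\hline
(1,1,1)&1&0&0&0\\
(2,1,3)&m-3&-2&-\frac12&\frac12\\
(3,1,5)&\binom{m-4}2-g+1&12-2m&\frac{28-3m}6&\frac{3m-20}6\\
(3,2,2)&\frac{(m-3)^2+1}2-g&\frac{6-m}2&\frac23&-\frac13\\
\hline
\end{array}
\]

\begin{ex}
The second row counts failures of a family of maps to $\PP^3$ to be embeddings. A Lefschetz pencil of plane sections of a smooth surface of degree $m$ has none. For this pencil $c=0$ and
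\[
\alpha=m,\qquad\beta=m(m-2),\qquad\gamma=m(m-1)(m-3),\qquad\delta=m(m-1)^2.
\]
The formula gives $m(m-3)-2m(m-2)+m(m-1)=0$, as it should.
\end{ex}

\begin{ex}
The last row counts triple points of a family of maps to $\PP^2$. A general pencil of plane curves of degree $m$ has none. For this pencil $c=0$, $g=\binom{m-1}2$ and
\[
\alpha=1,\qquad\beta=2m-3,\qquad\gamma=3(m-1)(m-3),\qquad\delta=3(m-1)^2.
\]
The terms with $\alpha,\beta$ add up to $-(m-1)(m-5)$, and those with $\gamma,\delta$ add up to $(m-1)(m-5)$.
\end{ex}

\end{document}
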